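\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cexample}[theorem]{Counter-Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\tri}{\triangle}
\newcommand{\ctri}{\check\triangle}
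\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Integral perfectness of the pairing for tropical cycles]{Integral perfectness of the pairing for tropical cycles and a characterization of simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruddat proved that the pairing of tropical cycles with affine cohomology is perfect over $\QQ$ in bidegree $(1,1)$ if the singularities are symple. For every range of degrees and every subring of $\QQ$, we determine exactly which symple singularities make the pairing perfect on all open sets. We do the same for arbitrary lattice polytopes in place of simplices; over $\QQ$ the answer is given by toric $g$-numbers. We then show that, among all positive Gross--Siebert tropical manifolds, perfectness over $\ZZ$ characterizes the simple ones with standard simplices, and that it can be tested on three pairings of degree one.
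\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $B$ be an integral affine $n$-manifold with singular locus $\Delta$, let $\iota\colon B\setminus\Delta\to B$ be the inclusion, and let $\Lambda,\check\Lambda$ be the local systems of integral tangent and cotangent vectors. Ruddat \cite{Ru} constructed a pairing
\begin{equation}\label{pairing}
H_q(B,\iota_*\bw^p\Lambda)\otimes H^q(B,\iota_*\bw^p\check\Lambda)\to\ZZ .
\end{equation}
His main theorem says that it is perfect over $\QQ$ for $p=q=1$ if $B$ is \emph{symple}, that is, if the monodromy is locally given by pairs of lattice simplices $(\tri_\nu,\ctri_\nu)$. He expected the same in other bidegrees, and he showed that the theorem fails at a conifold point. We ask when exactly \eqref{pairing} is perfect, allowing integral coefficients and singularities that are not symple.

\subsection{A determinant as a first example}
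Let $V$ be a lattice, $\tri\subset V_\RR$ a full-dimensional lattice simplex and $L\subset V$ the sublattice spanned by its edges. Join two copies of the symple model of $(\tri,[0,1])$ by a tube, so that their frames $V\oplus\ZZ$ agree on the contractible overlap. For $\tri=[0,1]$ this is the surface with two focus-focus points that carries the goggles of \cite{Ru}. On each copy, $\Lambda$ has coinvariants $\Lambda/L$ and $\check\Lambda$ has invariants $V^\perp$. Neither copy has first cohomology or, by Proposition~\ref{prop-local}, first homology. Hence Mayer--Vietoris gives
\[
H_1(B,\iota_*\Lambda)=L,\qquad H^1(B,\iota_*\check\Lambda)=V^*,
\]
and the pairing is evaluation up to sign. Its determinant is $[V:L]$, the normalized volume of $\tri$. This volume can be arbitrarily large even for a tetrahedron whose only lattice points are its vertices. So denominators cannot be avoided, and the question is which ones are needed in which degree.

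\subsection{Perfectness over a ring}
Throughout, $R$ is a subring of $\QQ$, and $B$ is oriented and has no boundary. (Removing a collared boundary does not change the groups. Without an orientation, one twists by the orientation sheaf.) For $U\subset B$ open, put
\begin{gather*}
\shF^p=\iota_*\bw^p\Lambda_R,\qquad \check\shF^p=\iota_*\bw^p\check\Lambda_R,\\
H_{p,q}(U)=H_q(U,\shF^p),\qquad H^{p,q}(U)=H^q(U,\check\shF^p).
\end{gather*}
Poincar\'e--Lefschetz duality identifies $H_{p,q}(U)$ with $H_c^{n-q}(U,\shF^p)$ and \eqref{pairing} with the cup product into $H^n_c(U,R)$, see \cite[Theorems 1 and 43]{Ru}. We work with this description. The cup product exists on cochains and so gives a map
\begin{equation}\label{derived-pairing}
H^{p,q}(U)\to H^q\big(\bR\!\Hom(\bR\Gamma_c(U,\shF^p)[n],R)\big).
\end{equation}
The target is an extension of $\Hom(H_{p,q}(U),R)$ by $\Ext^1(H_{p,q-1}(U),R)$.

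\begin{definition}
The pairing is {\bf perfect over $R$} on $U$ in bidegree $(p,q)$ if \eqref{derived-pairing} is bijective. We call $B$ {\bf $(p,q)$-perfect} over $R$ if this holds on every open subset in the bidegrees $(p,0),\dots,(p,q)$.
\end{definition}

Over $\QQ$ this is the usual notion. For finitely generated groups it says that the pairing is unimodular modulo torsion, and that it puts the torsion of $H^{p,q}$ in duality with that of $H_{p,q-1}$. The cases $q=0$ and $p=0,n$ are automatic, so we assume $1\le p\le n-1$ and $q\ge1$ in all statements.

\subsection{Symple and polytopal singularities}
Call $B$ \emph{polytopal} if it has the local form of a symple manifold, but with arbitrary lattice polytopes $\tri_\nu,\ctri_\nu$ (Definition~\ref{def-polytopal}). Let $\M$ and $\check\M$ be the sets of positive-dimensional faces of all the $\tri_\nu$ and of all the $\ctri_\nu$, respectively. A lattice simplex is \emph{$R$-unimodular} if its normalized volume, taken in its own affine span, is a unit of $R$.

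\begin{theorem}\label{thm-symple}
A symple manifold $B$ is $(p,q)$-perfect over $R$ if and only if all simplices in $\check\M$ of dimension $<p+q$ and all simplices in $\M$ of dimension $<n-p+q$ are $R$-unimodular.
\end{theorem}

In particular, inverting the volumes of the $\tri_\nu$ and $\ctri_\nu$ gives the smallest ring over which the pairing is perfect on all open sets in all bidegrees.

For other polytopes we need Stanley's toric $g$-numbers $g_i(P)$ \cite{St}. They depend only on the face lattice of $P$, they vanish for $i>\frac12\dim P$, and $g_1(P)=0$ exactly when $P$ is a simplex. Say that a polytope $P$ of dimension $d$ satisfies $G(s,t,q)$ if $g_i(P)=0$ for every $i\ge1$ for which one of the following holds componentwise:
\begin{equation}\label{cond-G}
\text{(I)}\ \ (i,\,d+1-i,\,d-i)\le(s,t,q),\qquad \text{(II)}\ \ (d+1-i,\,i,\,i)\le(s,t,q).
\end{equation}

\begin{theorem}\label{thm-polytopal}
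Let $B$ be polytopal.
\begin{enumerate}
\item $B$ is $(p,1)$-perfect over $R$ if and only if all polygons in $\M\cup\check\M$ are triangles, and all members of $\check\M$ of dimension $\le p$ and all members of $\M$ of dimension $\le n-p$ are $R$-unimodular simplices.
\item $B$ is $(p,q)$-perfect over $\QQ$ if and only if all members of $\check\M$ satisfy $G(p,n-p,q)$ and all members of $\M$ satisfy $G(n-p,p,q)$.
\end{enumerate}
\end{theorem}

Thus Ruddat's pairing of bidegree $(1,1)$ is perfect over $\QQ$ on all open sets precisely when the $\tri_\nu$ are simplices and the two-dimensional faces of the $\ctri_\nu$ are triangles. It is perfect over $\ZZ$ precisely when, in addition, the $\tri_\nu$ are standard and the edges of the $\ctri_\nu$ are primitive.

For example, let $n=4$, let $\tri$ be a segment and let $\ctri$ be an octahedron. This model is not symple. Over $\QQ$ it is $(1,1)$-perfect, but neither $(1,2)$- nor $(3,1)$-perfect. It is $(2,q)$-perfect for all $q$, which amounts to the infinitesimal rigidity of the octahedron.

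Both theorems follow from Theorem~\ref{thm-criterion}, a necessary and sufficient condition for all polytopes, rings and degrees. It involves one explicit finite complex for each face and each exterior degree. For general polytopes with $R\ne\QQ$ and $q\ge2$ we do not simplify it further.

\subsection{Gross--Siebert manifolds}
Our last theorem assumes no local product structure. Let $B$ be a positive tropical manifold in the sense of Gross and Siebert \cite{GS06,GS11}, with bounded cells. We call $B$ \emph{$R$-standard} if the monodromy at each cell is given by pairs of simplices $(\tri_\nu,\ctri_\nu)$ such that the Cayley polytopes of the $\tri_\nu$ and of the $\ctri_\nu$ are both $R$-unimodular simplices (Definition~\ref{def-standard}). For $R=\ZZ$ this is simplicity \cite[Definition 1.60]{GS06}, with standard simplices in place of elementary ones.

\begin{theorem}\label{thm-GS}
For a positive tropical manifold $B$ the following are equivalent.
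\begin{enumerate}
\item $B$ is $(p,1)$-perfect over $R$ for $p=1$, $p=2$ and $p=n-1$.
\item $B$ is $(p,q)$-perfect over $R$ for all $p$ and $q$.
\item $B$ is $R$-standard.
\end{enumerate}
\end{theorem}

The local statement behind this theorem fails if $p=2$ is omitted (Counter-Example~\ref{ex-pentagram}). In general, perfectness on $B$ alone does not imply perfectness on its open subsets (Counter-Example~\ref{ex-torus}).

\subsection{Periods}
For compact simple $B$, Ruddat and Siebert \cite{RS} show that the exponentiated period of a class in $H_{1,1}$ is a monomial, given up to a power of the deformation parameter by the image of the class in $\Hom(H^{1,1},\ZZ)$. Ruddat's theorem says that these images form a subgroup of finite index. We can say more.

\begin{corollary}\label{cor-simple}
Let $B$ be simple in the sense of Gross and Siebert.
\begin{enumerate}
\item $B$ is $(1,1)$-perfect over $R$ if and only if the Cayley simplex of the $\tri_\nu$ is $R$-unimodular at every cell.
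\item If $B$ is compact, the cokernel of $H_{1,1}(B)\to\Hom(H^{1,1}(B),\ZZ)$ is killed by the least common multiple of the volumes of these Cayley simplices.
\item If $n\le3$, the pairing is perfect over $\ZZ$ in all bidegrees. If $n=4$, this holds on $B$ itself if and only if $B$ is $\ZZ$-standard.
\end{enumerate}
\end{corollary}

This is not a special case of Theorem~\ref{thm-symple}, because at a simple singularity the splitting of $\Lambda$ into local factors may exist only over $\QQ$.

\subsection{Related work}
Yamamoto \cite{Ya} calls $\ZZ$-standard manifolds very simple. He shows that they are locally contractions of tropical manifolds in the matroidal sense, with the same cohomology. Combined with tropical Poincar\'e duality \cite{JRS,GSh}, this gives Poincar\'e--Verdier duality for them, as carried out in an earlier arXiv version of \cite{Ya}. The implication (3)$\Rightarrow$(2) of Theorem~\ref{thm-GS} for $R=\ZZ$ should therefore be credited to him; we give a direct proof. The main content of that theorem is the converse.

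For tropical hypersurfaces, Dentan \cite{De} proves Poincar\'e duality in a range of degrees that depends on the dimension up to which a triangulation is unimodular over the coefficient ring. This is the closest analogue that we know of the sufficiency in Theorem~\ref{thm-symple}. Aksnes \cite{Ak} studies which tropical fans satisfy duality, and Kamiya \cite{Kam} develops a tropical intersection homology.

Complexes like those in \S\ref{sec-local} occur in the study of Minkowski summands \cite{AS}, of rigidity and $g_2$ \cite{Kal,Br}, and of the local cohomology of toric varieties \cite{KV}. Their comparison with $g$-numbers in \S\ref{sec-koszul} applies the combinatorial intersection cohomology of \cite{BBFK,BL,Kar}. The exact sequence in Lemma~\ref{lem-degree-one} is the one used in \cite[\S2]{Ru}.

\section{Polytopal models and positive germs}\label{sec-models}
Let $V,W$ be lattices of ranks $a,b$, and put $m=a+b$ and $X=V_\RR^*\times W_\RR^*$. For $\xi\in V\otimes W=\Hom(W^*,V)$, let $T_\xi$ be the automorphism $(v,\lambda)\mapsto(v+\xi(\lambda),\lambda)$ of $V\oplus W^*$. The $T_\xi$ form an abelian group. A local system with monodromy in this group, defined on the complement of a fan of codimension two in $X$, is determined by its monodromy along meridians.

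Let $\tri\subset V_\RR$ and $\ctri\subset W_\RR$ be full-dimensional lattice polytopes, with $a,b\ge1$. Let $Y,\check Y$ be the unions of the walls of their normal fans, and let $C_v,C_w$ be the open normal cones of vertices $v\in\tri$ and $w\in\ctri$. The sets $C_v\times W_\RR^*$ and $V_\RR^*\times C_w$ cover $X\setminus(Y\times\check Y)$. Gluing constant sheaves with fibre $V\oplus W^*$ by $T_{v\otimes w}$ over $C_v\times C_w$ gives a local system $\Lambda$. Its monodromy around the stratum dual to a pair of edges $vv'$ and $ww'$ is $T_{(v-v')\otimes(w-w')}$. A simultaneous change of sign in all monodromies, or a translation of either polytope, does not change $\Lambda$ up to isomorphism.

\begin{definition}\label{def-polytopal}
We call $(X,Y\times\check Y,\Lambda)$ the {\bf polytopal model} of $(\tri,\ctri)$. The manifold $B$ is {\bf polytopal} if near each point it is homeomorphic to a product of models for pairs $(\tri_\nu,\ctri_\nu)$, $1\le\nu\le r$, and a factor $\RR^c$. Here the point corresponds to the origin, $\Delta$ corresponds to the union of the preimages of the $Y_\nu\times\check Y_\nu$, and $\Lambda$ corresponds to the sum of the local systems of the models and $\ZZ^c$.
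\end{definition}

If all polytopes are simplices, this is the definition of symple in \cite[Definitions 10 and 12]{Ru}.

\begin{remark}\label{rem-localize}
The strata of a model correspond to pairs of non-empty faces $\sigma\subset\tri$, $\tau\subset\ctri$, and have codimension $\dim\sigma+\dim\tau$. If both faces have positive dimension, the model is along this stratum the product of the model of $(\sigma,\tau)$ and a trivial factor. Otherwise it is non-singular there. All members of $\M\cup\check\M$ have dimension at most $n-1$.

Our proofs use only the sheaves $\shF^p$ and $\check\shF^p$. These depend only on $\Lambda_R$, and they do not change if $\Delta$ is enlarged by a polyhedral set of codimension two.
\end{remark}

Now let $\Sigma,\check\Sigma$ be complete rational fans of pointed cones in $V_\RR^*$ and $W_\RR^*$. We write $\omega,\rho$ for their walls, and $d_\omega\in V$, $\check d_\rho\in W$ for primitive normal vectors. If $\Sigma$ refines the normal fan of a lattice polytope $P\subset V_\RR$, let $\ell_P(\omega)$ be the lattice length of the edge or vertex of $P$ dual to $\omega$. The function $\ell_P$ determines $P$ up to translation.

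\begin{definition}\label{def-germ}
A {\bf positive germ} is a local system $\Lambda$ with fibre $V\oplus W^*$ on the complement in $X$ of all $\omega\times\rho$, with the following properties. Its monodromy around $\omega\times\rho$ is $T_\xi$ with $\xi=\kappa_{\omega\rho}\,d_\omega\otimes\check d_\rho$, where signs are chosen as in a polytopal model. Each column of the matrix $\kappa$ is $\ell_{P_\rho}$ for a lattice polytope $P_\rho\subset V_\RR$, and each row is $\ell_{Q_\omega}$ for a lattice polytope $Q_\omega\subset W_\RR$.
\end{definition}

A positive tropical manifold is covered by positive germs, one for each cell $\tau$. Indeed, put $V=\Lambda_\tau$ and $W=\Lambda_\tau^\perp$. Let $\Sigma$ be the normal fan of $\tau$ and $\check\Sigma$ the fan along $\tau$. The open star of the barycentre of $\tau$ in the barycentric subdivision is homeomorphic to $X$, with $\Delta$ corresponding to the union of the $\omega\times\rho$. The formula for the monodromy and the existence of the polytopes $P_\rho,Q_\omega$ are in \cite[\S1.5, Definition 1.58 and Remark 1.59]{GS06}.

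Along the interior of a cone $\alpha\times\beta$, a positive germ is the product of a trivial factor and a positive germ with lattices $\alpha^\perp$ and $\beta^\perp$. We call the latter the \emph{localization} at $\alpha\times\beta$. Its matrix is the submatrix of $\kappa$ given by the walls $\omega\supset\alpha$ and $\rho\supset\beta$.

\begin{definition}\label{def-standard}
A positive germ is {\bf $R$-standard} if
\begin{equation}\label{eq-blocks}
\kappa=\sum_{\nu=1}^r\ell_{\tri_\nu}\otimes\ell_{\ctri_\nu},\qquad r\ge0,
\end{equation}
for lattice simplices $\tri_\nu,\ctri_\nu$ of positive dimension with the following property. The edge vectors of the $\tri_\nu$, taken at one vertex of each, together form part of a basis of $V_R$; and likewise for the $\ctri_\nu$ and $W_R$. A positive tropical manifold is $R$-standard if the germs at all its cells are.
\end{definition}

The condition on the edge vectors says that the two Cayley polytopes are $R$-unimodular simplices. Extending the edge vectors to bases and comparing monodromies along meridians, we see that $\Lambda_R$ is then the local system of the product of the models of the $(\tri_\nu,\ctri_\nu)$ and a trivial factor.

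\section{The local homology of a polytopal model}\label{sec-local}
A \emph{complex} is a bounded chain complex of finitely generated free $R$-modules in non-negative degrees. For $x\in B$ with a conical open neighbourhood $U$, put $C^p_x=\bR\Gamma_c(U,\shF^p)[n]$, so that $H_k(C_x^p)=H_{p,k}(U)$. In our models, $\shF^p$ is constant along the open cones of a complete fan. Then $C^p_0$ is represented by the cellular complex. Its term of degree $k$ is the sum of the stalks on the cones of codimension $k$, and its differential is the signed sum of the generization maps. Since $\Delta$ has codimension two, $H_0(C^p_x)$ is the module of coinvariants of the local monodromy on $\bw^p\Lambda_R$.

For representations on free $R$-modules, the invariants of an external tensor product are the tensor product of the invariants. So at the origin of a product as in Definition~\ref{def-polytopal},
\begin{equation}\label{kunneth}
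C_0^p=\bigoplus_{p_0+\dots+p_r=p}\bw^{p_0}R^c\otimes C^{p_1}(1)\otimes\dots\otimes C^{p_r}(r),
\end{equation}
where $C^{p_\nu}(\nu)$ is the complex at the origin of the $\nu$th model. We now compute these factors. In this section $V,W$ stand for $V_R,W_R$.

\begin{definition}
Let $P$ be a lattice polytope of dimension $d\ge1$. Let $N\cong R^{d+1}$ be the group of integral affine functions on its affine span, tensored with $R$. For a face $\sigma$, including the empty face of dimension $-1$, let $\sigma^\perp\subset N$ consist of the functions vanishing on $\sigma$. For $1\le j\le d$ put $j^*=d+1-j$ and
\[
D^j(P)_k=\bigoplus_{\dim\sigma=k-1}\bw^j\sigma^\perp .
\]
The differential is the augmented cellular boundary of $P$, combined with the inclusions $\sigma^\perp\subset\sigma'^\perp$ for $\sigma'\subset\sigma$.
\end{definition}

For instance, $D^{d-1}(P)$ is the rigidity complex of the edge framework of $P$.

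We need a second description of $D^j(\tri)$. Translate $\tri$ so that a vertex $v_0$ is the origin. For a non-empty face $\sigma$ put
\[
Z_\sigma=\{f\in\bw V\mid (v-v')\wedge f=0\text{ for all vertices }v,v'\in\sigma\}.
\]
This is a direct summand and an ideal of $\bw V$. Let $E$ be the complex with $E_k=\bigoplus_{\dim\sigma=k}Z_\sigma$ and the cellular differential, and put $\bar E=E/Z_{v_0}$. Sending $f\in Z_v$ to $v\wedge f$, and the higher terms to zero, defines a chain map $\delta\colon\bar E\to\bw V$. It is the sum of homogeneous parts
\[
\delta^i\colon\bar E^i\to\bw^iV,\qquad 0\le i\le a+1,
\]
where $\bar E^i$ is the part of $\bar E$ of exterior degree $i-1$.

\begin{lemma}\label{lem-cone}
We have $\bar E^0=0$, and $\bar E^{a+1}$ is acyclic. For $1\le i\le a$ the cone of $\delta^i$ is quasi-isomorphic to $D^{a+1-i}(\tri)$. In particular,
\begin{equation}\label{eq-H0}
H_0(D^j(\tri))\cong\bw^{j^*}G_\tri,
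\end{equation}
where $G_\tri$ is the finite quotient of $V$ by the span of the edges of $\tri$.
\end{lemma}
\begin{proof}
The complex $\bar E^{a+1}$ is the cellular complex of the pair $(\tri,v_0)$, so it is acyclic.

Write $N^*=R\oplus V$ and $\hat v=(1,v)$. A generator of $\bw^{a+1}N$ identifies $\bw^{a+1-i}N$ with $\bw^iN^*$. It takes $\bw^{a+1-i}\sigma^\perp$ to the submodule annihilated by $\hat v$ for all vertices $v\in\sigma$. For $\sigma\ne\emptyset$, the map $f\mapsto\hat v\wedge f$ does not depend on $v\in\sigma$, and it identifies $Z_\sigma\cap\bw^{i-1}V$ with this submodule. So $D^{a+1-i}(\tri)$ is the cone of the degree $i$ part of a map $E\to\bw N^*$. Dividing by the cone of the isomorphism $Z_{v_0}\to\hat v_0\wedge\bw V$ leaves $\cone(\delta^i)$. The cokernel of $\delta^i$ is $\bw^iG_\tri$.
\end{proof}

Let $Z_\tau$, $F$, $\bar F$, $\check\delta$ be the objects that correspond to $Z_\sigma$, $E$, $\bar E$, $\delta$ for the polytope $\ctri$, with a vertex $w_0$ at the origin.

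\begin{proposition}\label{prop-local}
At the origin of the model of $(\tri,\ctri)$ there is a quasi-isomorphism
\[
C_0^p\ \simeq\bigoplus_{i+b-i'=p}\cone\Big(\delta^i\otimes\check\delta^{i'}\colon\ \bar E^i\otimes\bar F^{i'}\to\bw^iV\otimes\bw^{i'}W\Big).
\]
\end{proposition}
\begin{proof}
We treat all $p$ at once. Let $A=\bw V\otimes\bw W$, and let $\Omega$ generate $\bw^bW^*$. Identify $A$ with $\bw(V\oplus W^*)$ by
\[
f\otimes g\mapsto(-1)^{i(i-1)/2}f\wedge(g\lrcorner\,\Omega)\qquad(f\in\bw^iV),
\]
with the convention $(w\wedge g)\lrcorner\,\Omega=w\lrcorner\,(g\lrcorner\,\Omega)$. Bidegree $(i,i')$ goes to degree $i+b-i'$. The automorphism $T_{v\otimes w}$ acts on the exterior algebra by $1+v\wedge(w\lrcorner\,\cdot\,)$. On $A$ it therefore acts by $u_{vw}=1+v\otimes w$, where $v\otimes w$ is left multiplication in both factors. All maps below preserve $i-i'$.

The stalk $\shF_{\sigma\tau}$ of $\bigoplus_p\shF^p$ on the stratum $(\sigma,\tau)$ consists of the tuples $(\alpha_v,\beta_w)$ in $A$, indexed by the vertices of $\sigma$ and of $\tau$, with $\alpha_v=u_{vw}\beta_w$. Generization forgets entries. An element $\alpha\in Z_\sigma\otimes\bw W$ gives the tuple $\alpha_v=\alpha$, $\beta_w=u_{vw}^{-1}\alpha$, which does not depend on $v$. An element $\beta\in\bw V\otimes Z_\tau$ gives the tuple $\alpha_v=u_{vw}\beta$, $\beta_w=\beta$, which does not depend on $w$. On $Z_\sigma\otimes Z_\tau$ all $u_{vw}$ with $v\in\sigma$, $w\in\tau$ agree; call this map $u$. We obtain a sequence, compatible with generization,
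\begin{equation}\label{eq-MV}
0\to Z_\sigma\otimes Z_\tau\xrightarrow{(u,-1)}(Z_\sigma\otimes\bw W)\oplus(\bw V\otimes Z_\tau)\to\shF_{\sigma\tau}\to0 .
\end{equation}

We claim that it is exact. Taking one entry $\beta_w$ identifies $\shF_{\sigma\tau}$ with the monodromy invariants, that is, with the common kernel of all $(v-v')\otimes(w'-w'')$ for vertices of $\sigma$ and $\tau$. The operators $v-v'$ embed the free module $\bw V/Z_\sigma$ into a sum of copies of $\bw V$, and similarly for $\tau$. The tensor product of these two embeddings is injective. So the common kernel is $Z_\sigma\otimes\bw W+\bw V\otimes Z_\tau$. The two summands intersect in $Z_\sigma\otimes Z_\tau$, and each $u_{vw}$ preserves them. This proves the claim.

Now pass to cellular complexes in \eqref{eq-MV}. The cellular complex of a polytope with constant coefficients is quasi-isomorphic to the coefficients via the augmentation. Hence $\bigoplus_pC^p_0$ is quasi-isomorphic to the cone of a map
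\[
\phi\colon E\otimes F\to M:=(E\otimes\bw W)\oplus(\bw V\otimes F).
\]
Let $\epsilon\colon M\to A$ be the sum of the two augmentations. Let $M'\subset E\otimes F$ be the subcomplex formed by the terms with $\sigma=v_0$ or $\tau=w_0$. On $M'$ we have $u=1$. Write $E=Z_{v_0}\oplus E'$ and $F=Z_{w_0}\oplus F'$, where $E',F'$ are the kernels of the augmentations. Then $\phi$ maps the three summands $E'\otimes Z_{w_0}$, $Z_{v_0}\otimes F'$ and $Z_{v_0}\otimes Z_{w_0}$ of $M'$ isomorphically onto $E'\otimes\bw W$, $\bw V\otimes F'$ and the antidiagonal of $A\oplus A$. So $\phi$ identifies $M'$ with $\ker\epsilon$.

Dividing by $M'$ and $\ker\epsilon$ leaves the cone of $\epsilon\phi\colon\bar E\otimes\bar F\to A$. On the term of a pair of vertices $(v,w)$ this map is $u_{vw}-1=v\otimes w$, so it equals $\delta\otimes\check\delta$.
\end{proof}

\section{The pairing and its perfectness}
Let $q\ge1$, let $C$ be a complex and put $C^*=\Hom(C,R)$. Call $C$ {\bf $q$-good} if $H^k(C^*)=0$ for $1\le k\le q$, and {\bf $q$-acyclic} if also $H^0(C^*)=0$. Since $R$ is a principal ideal domain, $C$ is $q$-acyclic if and only if $H_k(C)=0$ for $k<q$ and $H_q(C)$ is torsion. It is $q$-good if and only if it is quasi-isomorphic to the sum of a $q$-acyclic complex and a free module in degree zero.

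Both properties pass to direct summands and to extensions. The tensor product of a $q$-acyclic complex with any complex is $q$-acyclic, as one sees by filtering the second factor by degree. Hence tensor products of $q$-good complexes are $q$-good.

\begin{lemma}\label{lem-local}
$B$ is $(p,q)$-perfect over $R$ if and only if $C^p_x$ is $q$-good for all $x\in B$.
\end{lemma}
\begin{proof}
Put $\shD^p=\bR\shH om(\shF^p,R)$. By Verdier duality \cite[Chapter III]{KS}, the target of \eqref{derived-pairing} is $H^q(U,\shD^p)$. The map itself is induced by the morphism $\check\shF^p\to\shD^p$ that comes from evaluation. In particular, the stalk of $\shH^k\shD^p$ at $x$ is $H^k((C_x^p)^*)$. As $\Delta$ has codimension two, we have $R=\iota_*R$, and adjunction gives
\[
\shH^0\shD^p=\iota_*\shH om(\bw^p\Lambda_R,R)=\check\shF^p .
\]
If $\shH^k\shD^p=0$ for $1\le k\le q$, the cone of $\check\shF^p\to\shD^p$ lies in degrees $>q$, so \eqref{derived-pairing} is bijective in degrees $\le q$. For the converse, take the limit over the neighbourhoods of a point.
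\end{proof}

Call a lattice polytope $P$ {\bf $(s,t,q)$-acyclic} if $D^j(P)$ is $q$-acyclic whenever $1\le j\le s$ and $1\le j^*\le t$.

\begin{theorem}\label{thm-criterion}
A polytopal manifold is $(p,q)$-perfect over $R$ if and only if all members of $\check\M$ are $(p,n-p,q)$-acyclic and all members of $\M$ are $(n-p,p,q)$-acyclic.
\end{theorem}
\begin{proof}
Assume the conditions on $\M$ and $\check\M$. Consider a factor $C^{p'}(\nu)$ of a non-zero summand in \eqref{kunneth}, coming from a model of dimension $m=a+b$. Then $p'\le p$ and $m-p'\le n-p$. By Lemma~\ref{lem-local}, it suffices to show that each cone in Proposition~\ref{prop-local} with $i+b-i'=p'$ is $q$-good.

If $i=a+1$ or $i'=b+1$, the cone is acyclic. Otherwise, if $i=0$ or $i'=0$, it is a free module in degree zero. So let $1\le i\le a$ and $1\le i'\le b$. Factor $\delta^i\otimes\check\delta^{i'}$ as $(1\otimes\check\delta^{i'})(\delta^i\otimes1)$. By Lemma~\ref{lem-cone}, its cone is an extension of
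\[
D^{a+1-i}(\tri)\otimes\bar F^{i'}\qquad\text{and}\qquad\bw^iV\otimes D^{b+1-i'}(\ctri).
\]
From $p'=i+b-i'$ and $m-p'=a-i+i'$ we get
\[
a+1-i\le n-p,\qquad i\le p,\qquad b+1-i'\le p,\qquad i'\le n-p .
\]
So both complexes are $q$-acyclic, and so is the cone.

Conversely, let $B$ be $(p,q)$-perfect. By Remark~\ref{rem-localize}, for any faces $\sigma\subset\tri_\nu$ and $\tau\subset\ctri_\nu$ of positive dimension there is a point $x$ at which $B$ is the product of the model of $(\sigma,\tau)$ and a trivial factor.

First let $\sigma,\tau$ be edges, of lattice lengths $k,k'$. Then $H_0(C^p_x)$ has the direct summand $(R/kk')\otimes\bw^{p-1}R^{n-2}$. So all edge lengths are units in $R$.

Next let $\sigma$ be an edge and $\dim\tau=d$. Then $\delta^1\colon R\to R$ is an isomorphism. The summand with $i=1$ and $i'=j^*$ in Proposition~\ref{prop-local} is thus $D^j(\tau)$, and it occurs in exterior degree $j$. Hence $C_x^p$ has the direct summand
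\[
D^j(\tau)\otimes\bw^{p-j}R^{n-1-d}.
\]
The second factor is non-zero exactly when $j\le p$ and $j^*\le n-p$. For these $j$ the complex $D^j(\tau)$ is $q$-good, and it is $q$-acyclic because its $H_0$ is finite by \eqref{eq-H0}.

If instead $\tau$ is an edge and $\dim\sigma=d$, we find the summand $D^j(\sigma)\otimes\bw^{p-j^*}R^{n-1-d}$ in the same way. Its second factor is non-zero exactly when $j^*\le p$ and $j\le n-p$.
\end{proof}

\begin{cexample}\label{ex-torus}
Perfectness on $B$ does not imply perfectness on open subsets. Let $\tri$ be the unit square and $\ctri=[0,1]$, which is the conifold of \cite[Counter-Example 34]{Ru}. Realize the model by \cite[Construction 11]{Ru}, with the centre of the square in place of the base vertex. Rotation of the square by a right angle is then an integral affine automorphism. Let $B$ be its mapping torus and let $R=\QQ$.

By Proposition~\ref{prop-local}, the only higher local homology of the three-dimensional model is $H_1(C^p_0)\cong\QQ$ for $p=1,2$. The rotation fixes three cones, namely the origin and the two halves of $0\times\RR$. Its Lefschetz number on $C_0^p$ is therefore $2$ for $p=1$ and $1$ for $p=2$. Its traces on $H_0$ are $1$ and $0$, respectively. So it acts on $H_1$ by $-1$ in both cases.

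On $B$, the cone of $\check\shF^p\to\shD^p$ is thus a sum of shifted local systems on a circle with monodromy $-1$. These have no cohomology, so the pairing on $B$ is perfect in all bidegrees. But $B$ is not $(1,1)$-perfect.
\end{cexample}

\section{Proofs for the theorems on volumes and $g$-numbers}\label{sec-koszul}
Fix a lattice polytope $P$ of dimension $d$ and an integer $1\le j\le d$. Put $S_\sigma=\Sym(N/\sigma^\perp)$, so that $S_P=\Sym N$ and $S_\emptyset=R$. A \emph{system} $M$ consists of graded $S_P$-modules $M_\sigma$, one for each face including $\emptyset$, with compatible restriction maps $M_\sigma\to M_{\sigma'}$ for $\sigma'\subset\sigma$. The $S_\sigma$ form a system $S$. Let
\[
K(M)=\bigoplus_\sigma\bigoplus_{i=0}^j\bw^{j-i}N\otimes (M_\sigma)_i
\]
be the total complex of the cellular differential and the Koszul differential, with the term $(\sigma,i)$ in degree $\dim\sigma+1-i$. The functor $K$ is exact.

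The submodule $\sigma^\perp$ is a direct summand of $N$. So for a free $S_\sigma$-module with one generator of degree $i$, the only homology of the Koszul differential is $\bw^{j-i}\sigma^\perp$, at position $i$. In particular, $K(S)\simeq D^j(P)$.

\begin{proposition}\label{prop-simplex}
Let $P$ be a simplex, and let $d_0\le\infty$ be the least dimension of a face that is not $R$-unimodular. Then $H_k(D^j(P))$ is torsion for all $k$, and it is zero for $k<d_0-j$. If $d_0=d$, then $H_{d-j}(D^j(P))\ne0$.
\end{proposition}
\begin{proof}
Let $M_\sigma$ be the polynomial ring over $R$ with one variable for each vertex of $\sigma$. Evaluation of affine functions at the vertices embeds $S$ in $M$. The cokernel is torsion, and it vanishes on $R$-unimodular faces.

Under the cellular differential, a monomial with support $\sigma_0$ spans the complex of the interval $[\sigma_0,P]$ in the face lattice. This complex is acyclic unless $\sigma_0=P$, and that requires degree at least $d+1>j$. So $K(M)$ is acyclic and
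\[
H_k(D^j(P))=H_{k+1}(K(M/S)).
\]
The terms of $K(M/S)$ are torsion and lie in degrees $\ge d_0+1-j$. This gives the first two claims.

If $d_0=d$, only the face $P$ contributes. Then the homology in degree $d+1-j$ is
\[
(M_P)_j\big/N\cdot(M_P)_{j-1}=\Sym^j\big((M_P)_1/N\big).
\]
It is non-zero because $(M_P)_1/N$ is a non-zero finite module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-symple}]
Let $(\N,s,t)$ be $(\check\M,p,n-p)$ or $(\M,n-p,p)$. By Theorem~\ref{thm-criterion}, we must show that all members of $\N$ are $(s,t,q)$-acyclic if and only if those of dimension $<s+q$ are $R$-unimodular.

If the latter holds, then $d_0-j\ge q$ for every member and every $j\le s$, and Proposition~\ref{prop-simplex} applies. Otherwise take a member $P$ of least dimension $d<s+q$ that is not $R$-unimodular, and put $j=\min(s,d)$. Then $j^*\le t$ because $d\le n-1$. Also $d-j<q$. So $D^j(P)$ is not $q$-acyclic.
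\end{proof}

For general $P$ we replace $M$ by the combinatorial intersection cohomology sheaf $\shL$ of the fan of faces of the cone over $P$. We use real coefficients, and linear functions have degree one. We need the following two facts from \cite{BBFK,BL,Kar}; see \cite[\S2]{Br} for a survey in this grading.
\begin{enumerate}
\item[(a)] $\shL$ is a system, and $\shL_\sigma$ is a free $S_\sigma$-module with $g_i(\sigma)$ generators of degree $i$. Its part of degree zero is the constant system $\RR$.
\item[(b)] The only homology of the cellular differential on $\bigoplus_\sigma\shL_\sigma$ is at the face $P$. It is the module of sections vanishing on the boundary, and this is a free $S_P$-module with $g_i(P)$ generators of degree $d+1-i$.
\end{enumerate}

\begin{proposition}\label{prop-g}
Let $R=\QQ$, and assume that all proper faces of $P$ of positive dimension satisfy $G(s,t,q)$. If $j\le s$, $j^*\le t$ and $k\le q$, then
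\[
\dim H_k(D^j(P))=\begin{cases}g_j(P)&\text{if }k=d-j,\\ g_{j^*}(P)&\text{if }k=j^*,\\0&\text{otherwise.}\end{cases}
\]
Hence $P$ is $(s,t,q)$-acyclic if and only if it satisfies $G(s,t,q)$.
\end{proposition}
\begin{proof}
We may extend scalars to $\RR$. By (a), the part of degree zero generates a copy of $S$ in $\shL$. The quotient $\shL'$ has $\shL'_\sigma$ free over $S_\sigma$, with $g_i(\sigma)$ generators of degree $i$ for each $i\ge1$. By (b), the homology of $K(\shL)$ is concentrated in degree $j^*$ and has dimension $g_{j^*}(P)$.

Filter $K(\shL')$ by the dimension of the faces. The homology of the graded pieces consists of $g_i(\sigma)$ copies of $\bw^{j-i}\sigma^\perp$ in degree $\dim\sigma+1-i$, for each $\sigma$ and each $i\ge1$. Since $\sigma^\perp$ has dimension $d-\dim\sigma$, such a term can be non-zero only if
\[
g_i(\sigma)\ne0,\qquad i\le j\le s,\qquad \dim\sigma+1-i\le j^*\le t .
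\]
For $\sigma\ne P$, condition (I) in \eqref{cond-G} then forces $\dim\sigma-i>q$, so the term has degree at least $q+2$. For $\sigma=P$ only $i=j$ occurs. Thus, in degrees $\le q+1$, the homology of $K(\shL')$ is concentrated in degree $j^*$ and has dimension $g_j(P)$ there.

Since $j+j^*>d$, one of $g_j(P)$ and $g_{j^*}(P)$ is zero. So $H_kK(\shL)\to H_kK(\shL')$ vanishes for $k\le q+1$. For $k\le q$, the long exact sequence gives
\[
0\to H_{k+1}K(\shL')\to H_k(D^j(P))\otimes\RR\to H_kK(\shL)\to0,
\]
and the formula follows. Its first case corresponds to (I) with $i=j$, and its second case to (II) with $i=j^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-polytopal}]
Let $(\N,s,t)$ be as in the previous proof. The set $\N$ is closed under taking faces of positive dimension. By Proposition~\ref{prop-g} and induction on the dimension, its members are all $(s,t,q)$-acyclic over $\QQ$ if and only if they all satisfy $G(s,t,q)$. With Theorem~\ref{thm-criterion} this proves (2).

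Now let $q=1$. Condition (II) says that the members of dimension $\le s$ are simplices. As we may assume $i\le d/2$, condition (I) concerns only $d=2$, $i=1$. It says that polygons are triangles if $t\ge2$. If $t=1$ and $\N$ contains a polygon, then $s=n-1\ge2$, so (II) already says this.

A complex is $1$-acyclic over $R$ if and only if it is $1$-acyclic over $\QQ$ and its $H_0$ vanishes. By \eqref{eq-H0}, it remains to decide when $\bw^{j^*}G_P=0$ for all $P\in\N$ and all $j\le s$ with $1\le j^*\le t$. If $d=\dim P\le s$, we can take $j=d$, so $G_P=0$ is necessary. For a simplex this means $R$-unimodularity. Conversely, assume $G_P=0$ for all members of dimension $\le s$, and let $d>s$. The edges of an $s$-dimensional face span a direct summand of rank $s$. So $G_P$ is generated by $d-s<j^*$ elements, and $\bw^{j^*}G_P=0$. This proves (1).
\end{proof}

\section{Proofs for the theorems on Gross--Siebert manifolds}
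Fix a positive germ on $X$, with notation as in \S\ref{sec-models}. Exchanging $V$ and $W$ and transposing $\kappa$ gives another positive germ, whose local system is $\check\Lambda\cong\bw^{m-1}\Lambda$. So transposition exchanges $C^1_x$ and $C^{m-1}_x$.

Let $L\subset V_R$ be the span of all $\kappa_{\omega\rho}d_\omega$. For $x\in X$, let $W_x\subset W_\QQ$ be the span of the $\check d_\rho$ for all pairs with $x\in\omega\times\rho$ and $\kappa_{\omega\rho}\neq0$. Let $\shS$ be the quotient of the constant sheaf $W^*_\QQ$ with stalks $W_x^*$, and put $h=\dim H_c^{m-2}(X,\shS)$.

\begin{lemma}\label{lem-degree-one}
We have $h\ge\rk L$. The complex $C^1_0$ is $1$-good if and only if $h=\rk L$ and $V_R/L$ is torsion-free.
\end{lemma}
\begin{proof}
The stalk of $\shF^1_\QQ$ at $x$ is $V_\QQ\oplus W_x^\perp$. So there is an exact sequence
\[
0\to V_\QQ\to\shF^1_\QQ\to W_\QQ^*\to\shS\to0 .
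\]
Constant sheaves on $X$ have compactly supported cohomology only in degree $m$, and the support of $\shS$ has dimension at most $m-2$. This gives the exact sequence
\[
0\to H_1(C_0^1)_\QQ\to H_c^{m-2}(X,\shS)\to V_\QQ\to H_0(C_0^1)_\QQ\to W^*_\QQ\to0 .
\]
The module of coinvariants is $H_0(C_0^1)=V_R/L\oplus W_R^*$. Hence $H_1(C^1_0)$ has rank $h-\rk L$, and both claims follow.
\end{proof}

\begin{lemma}\label{lem-independent}
Suppose that $\kappa$ has the form \eqref{eq-blocks}, with simplices $\tri_\nu,\ctri_\nu$ of positive dimension and summands of pairwise disjoint support. If $C^1_0$ and $C_0^{m-1}$ are $1$-good, the germ is $R$-standard.
\end{lemma}
\begin{proof}
Each summand defines a positive germ. Let $L_\nu,\shS_\nu,h_\nu$ be its invariants, so that $L=\sum L_\nu$. The natural map $\shS\to\bigoplus\shS_\nu$ is injective, and it is bijective on the interior of each $\omega\times\rho$. Its cokernel is therefore supported in dimension at most $m-3$, and the map is surjective on $H_c^{m-2}$. By Lemma~\ref{lem-degree-one},
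\[
\rk L=h\ge\sum h_\nu\ge\sum\rk L_\nu .
\]
So $L=\bigoplus L_\nu$, and $L$ is saturated in $V_R$. Each $L_\nu$ has finite index in the span of the edges of $\tri_\nu$. Being saturated, it equals this span. Hence the edge vectors of the $\tri_\nu$ form part of a basis of $V_R$. Transposition gives the same for the $\ctri_\nu$.
\end{proof}

It remains to produce the decomposition \eqref{eq-blocks}. The case $a=b=2$ needs its own argument, and it is the only place where $p=2$ is used. In this case the walls are rays, and we name them by their primitive generators $x\in V^*$ and $y\in W^*$. The polygons $Q_x$ and $P_y$ close up, so
\begin{equation}\label{eq-balance}
\sum_y\kappa_{xy}\,y=0,\qquad\sum_x\kappa_{xy}\,x=0 .
\end{equation}
Let $\Gamma$ be the bipartite graph without isolated vertices that has an edge $xy$ whenever $\kappa_{xy}>0$.

\begin{lemma}\label{lem-graph}
Let $a=b=2$, let all $P_y$ and $Q_x$ be simplices, possibly points, and let $C^2_0$ be $1$-good. Then $b_1(\Gamma)\le4$, and each component of $\Gamma$ is a complete bipartite graph on which $\kappa$ has rank one.
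\end{lemma}
\begin{proof}
We work over $\QQ$ and assume $\kappa\ne0$. Let $\Delta'\subset X=\RR^4$ be the cone over $\Gamma$. The projection $\Lambda\to W^*$ maps $\shF^2$ to the constant sheaf $\bw^2W^*\cong\QQ$, with kernel $\shG=\iota_*(V\wedge\Lambda)$. An element of $\bw^2\Lambda$ with non-zero image is moved by every $T_\xi\neq1$. So the image of $\shF^2$ is the constant sheaf on $X\setminus\Delta'$, extended by zero. Since $H_c^3(X,\shF^2)=H_1(C_0^2)=0$, we get injections
\[
H^1(\Gamma)=H^2_c(\Delta')\hookrightarrow H^3_c(X\setminus\Delta')\hookrightarrow H^4_c(X,\shG).
\]
The last group is the space of coinvariants of $V\wedge\Lambda$. It is a quotient of $V\otimes W^*$, because $\bw^2V$ lies in the image of $T_\xi-1$ on $V\wedge\Lambda$ for $\xi\ne0$. So $b_1(\Gamma)\le4$.

Each vertex of $\Gamma$ is either bivalent, with two opposite neighbours, or trivalent, with pairwise non-parallel neighbours. A component with $t$ trivalent vertices has $b_1=1+t/2$, so $t\le6$.

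Suppose that a component $\Gamma'$ is not complete bipartite. If all its $y$-vertices were bivalent, its $x$-vertices would be one pair $\pm x$ and it would be complete. So it has trivalent vertices of both kinds. The next two claims also hold with $x$ and $y$ exchanged.

\emph{A trivalent vertex $x$ has at most one bivalent neighbour.} A bivalent neighbour $y$ is also adjacent to $-x$, and $\kappa_{xy}=\kappa_{-x,y}$. Suppose there are two. They are not parallel, so $-x$ is trivalent. Subtract the relations \eqref{eq-balance} at $x$ and $-x$. As the coefficients are positive, the third neighbours of $x$ and $-x$ agree. Then $\Gamma'=K_{2,3}$, a contradiction.

\emph{If a trivalent $x$ has a bivalent neighbour $y$, then $-x$ is bivalent and $-y$ is trivalent.} Suppose that $-x$ is trivalent. By the first claim, the other four neighbours of $\pm x$ are trivalent. They are distinct, since a common neighbour of $\pm x$ is bivalent. As $t\le6$, the only trivalent $x$-vertices of $\Gamma'$ are $\pm x$. But each trivalent $y$-vertex has two non-parallel trivalent neighbours, a contradiction. So $-x$ is bivalent, and it is adjacent to $-y$. If $-y$ were bivalent, $x$ would have the parallel neighbours $\pm y$. This proves the claim.

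Thus each edge $xy$ at a trivalent vertex $x$ either ends at a trivalent vertex or starts a path $x,y,-x,-y$ to one. So every trivalent vertex is joined to three pairwise non-parallel trivalent vertices of the other kind. As $t\le6$, the trivalent vertices are $x_1,x_2,x_3,y_1,y_2,y_3$, and each $x_i$ is joined to each $y_k$.

The neighbours of $x_i$ are $\epsilon_{ik}y_k$, where $\epsilon_{ik}=-1$ if the connection is a path of length three and $\epsilon_{ik}=1$ if it is an edge. By the first claim, each row and each column of $\epsilon$ has at most one entry $-1$. The linear relation among $y_1,y_2,y_3$ is unique up to a scalar. So by \eqref{eq-balance} and positivity, the rows of $\epsilon$ agree up to sign. Having at most one entry $-1$, they are equal, and then the condition on columns shows that all entries are $1$. Hence $\Gamma'=K_{3,3}$, a contradiction.

On a complete component, all rows of $\kappa$ are relations among the same two or three rays, so they are proportional.
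\end{proof}

\begin{proposition}\label{prop-converse}
If $C^p_x$ is $1$-good for all $x\in X$ and $p\in\{1,2,m-1\}$, then the germ is $R$-standard.
\end{proposition}
\begin{proof}
We use induction on $m$ and may assume $\kappa\ne0$. If $a=1$ or $b=1$, then $\kappa$ has a single row or a single column. By Remark~\ref{rem-localize} we may treat the germ as the product of a trivial factor and a polytopal model in which one polytope is a unit segment. Theorem~\ref{thm-polytopal}(1), for $p=1$ and $p=m-1$, shows that the other polytope is an $R$-unimodular simplex.

Let $a,b\ge2$. The hypothesis passes to localizations. Indeed, if $\Lambda=\Lambda'\oplus\ZZ^c$ and $\Lambda'$ has rank $m'$, then $\Lambda'$, $\bw^2\Lambda'$ and $\bw^{m'-1}\Lambda'$ are direct summands of $\Lambda$, $\bw^2\Lambda$ and $\bw^{m-1}\Lambda$. So all localizations at non-zero cones are $R$-standard. Taking the cones $0\times\rho$ and $\omega\times0$, we see that all $P_\rho$ and $Q_\omega$ are simplices, possibly points.

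We claim that, up to zero rows and columns and the order of the indices, $\kappa$ is a direct sum of blocks of rank one. For $a=b=2$ this is Lemma~\ref{lem-graph}. The claim holds for every $R$-standard germ: there the $\tri_\nu$ have independent spans, so the $\ell_{\tri_\nu}$ have disjoint supports, and likewise for the $\ctri_\nu$.

Suppose that $b\ge3$, and fix $\omega$. The walls $\rho$ with $\kappa_{\omega\rho}\ne0$ cover the walls of the normal fan of the simplex $Q_\omega$. Since $b\ge3$, their union stays connected when the origin is removed. So any two of them are linked by a chain of such walls in which consecutive members share a ray. If two of them share a ray $\beta$, their columns are also columns of the matrix of the localization at $0\times\beta$. Both are non-zero in row $\omega$, so they are proportional. Thus any two columns of $\kappa$ with a common non-zero row are proportional, which proves the claim. If $a\ge3$, exchange the roles of rows and columns.

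Each block is the product of a non-negative integral column and a non-negative integral row. These are positive multiples of a column and a row of $\kappa$. They are therefore the edge length functions of multiples of some $P_\rho$ and some $Q_\omega$. These multiples are simplices with integral edge vectors, hence translates of lattice simplices. So Lemma~\ref{lem-independent} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-GS}]
Lemma~\ref{lem-local} and Proposition~\ref{prop-converse} show that (1) implies (3). If (3) holds, then $\Lambda_R$ is locally the local system of a product of models for $R$-unimodular simplices and a trivial factor. So (2) follows from Theorem~\ref{thm-symple} and Remark~\ref{rem-localize}. Clearly (2) implies (1).
\end{proof}

\begin{cexample}\label{ex-pentagram}
The hypothesis for $p=2$ cannot be dropped from Proposition~\ref{prop-converse}. Let $R=\QQ$ and $a=b=2$. Take the rays
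\begin{align*}
x&=(1,0),\ (1,1),\ (-2,1),\ (-2,-1),\ (1,-1),\\
y&=(1,0),\ (1,2),\ (-1,1),\ (-1,-1),\ (1,-2),
\end{align*}
and, in this order, the matrix
\[
\kappa=\begin{pmatrix}8&0&4&4&0\\0&3&0&4&1\\2&0&4&0&2\\2&2&0&4&0\\0&1&4&0&3\end{pmatrix}.
\]
The relations \eqref{eq-balance} hold. They say that the prescribed monodromies form a $1$-cycle on $\Gamma\subset S^3$, so by Alexander duality they define a positive germ. It is symple away from the origin.

The group $H^2_c(X,\shS)$ is the quotient of $\QQ^{\{\text{edges of }\Gamma\}}$ by the stalks of $\shS$ on the rays. Dividing by the stalks on the rays $x$ leaves $\QQ^5$, via $(s_{xy})\mapsto(\sum_y\kappa_{xy}s_{xy})_x$. Dividing further by those on the rays $y$ leaves the cokernel of $\kappa$. As $\kappa$ has rank three, $h=2=\rk L$. By Lemma~\ref{lem-degree-one} and its transpose, $C_0^1$ and $C_0^3$ are $1$-good. But $b_1(\Gamma)=6$, so $C_0^2$ is not $1$-good and the germ is not $\QQ$-standard.
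\end{cexample}

\begin{proof}[Proof of Corollary~\ref{cor-simple}]
At each cell of a simple manifold, $\kappa$ has the form \eqref{eq-blocks}, and both Cayley polytopes are elementary simplices. Localization replaces them by faces. In particular $B$ is $\QQ$-standard, so $H_1(C_x^1)$ is torsion for all $x$ by Theorem~\ref{thm-GS}. The edges of the $\ctri_\nu$ are primitive, so $L$ is spanned by the edges of the $\tri_\nu$. Hence, over $\ZZ$, the order of the torsion subgroup of $H_0(C^1_x)=V/L\oplus W^*$ is the volume of the Cayley simplex of the $\tri_\nu$ at $x$. The volume of a face divides that of the simplex, so (1) follows from Lemma~\ref{lem-local}.

Let $R=\ZZ$, and let $e$ be the least common multiple in (2). The stalks of $\shH^1\shD^1$ are the groups $\Ext^1(V/L,\ZZ)$, which are killed by $e$. The cokernel of \eqref{derived-pairing} for $p=q=1$ embeds in $H^0(B,\shH^1\shD^1)$. So $e$ kills the cokernel of $H^{1,1}(B)\to\Hom(H_{1,1}(B),\ZZ)$. Modulo torsion, this map is a non-singular square matrix. Its transpose has the same elementary divisors, which proves (2).

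Since $r\le\min(a,b)$, the Cayley simplices of a germ of dimension $m$ have dimension at most $m-1$. Elementary simplices of dimension at most two are standard. So $B$ is $\ZZ$-standard if $n\le3$. If $n=4$, the same holds for all localizations at non-zero cones. The cone of $\check\shF^p\to\shD^p$ is then supported on the discrete set of barycentres of cells, so it vanishes if and only if its cohomology on $B$ does. Now (3) follows from Theorem~\ref{thm-GS}.
\end{proof}

\begin{thebibliography}{BBFK}

\bibitem[Ak]{Ak} E.~Aksnes, \emph{Tropical Poincar\'e duality spaces}, Adv. Geom. 23 (2023).

\bibitem[AS]{AS} K.~Altmann, D.~van Straten, \emph{The polyhedral Hodge number $h^{2,1}$ and vanishing of obstructions}, Tohoku Math. J. 52 (2000).

\bibitem[BBFK]{BBFK} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler, L.~Kaup, \emph{Combinatorial intersection cohomology for fans}, Tohoku Math. J. 54 (2002), 1--41.

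\bibitem[Br]{Br} T.~Braden, \emph{Remarks on the combinatorial intersection cohomology of fans}, Pure Appl. Math. Q. 2 (2006); arXiv:math/0511488.

\bibitem[BL]{BL} P.~Bressler, V.~Lunts, \emph{Intersection cohomology on nonrational polytopes}, Compositio Math. 135 (2003), 245--278.

\bibitem[De]{De} S.~Dentan, \emph{Poincar\'e duality for singular tropical hypersurfaces}, arXiv:2512.24548.

\bibitem[GSh]{GSh} A.~Gross, F.~Shokrieh, \emph{A sheaf-theoretic approach to tropical homology}, arXiv:1906.09245.

\bibitem[GS06]{GS06} M.~Gross, B.~Siebert, \emph{Mirror symmetry via logarithmic degeneration data I}, J. Differential Geom. 72 (2006), 169--338.

\bibitem[GS11]{GS11} M.~Gross, B.~Siebert, \emph{From real affine geometry to complex geometry}, Ann. of Math. 174 (2011), 1301--1428.

\bibitem[JRS]{JRS} P.~Jell, J.~Rau, K.~Shaw, \emph{Lefschetz $(1,1)$-theorem in tropical geometry}, \'Epijournal G\'eom. Alg\'ebrique 2 (2018), Art.~11.

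\bibitem[Kal]{Kal} G.~Kalai, \emph{Rigidity and the lower bound theorem I}, Invent. Math. 88 (1987), 125--151.

\bibitem[Kam]{Kam} J.~Kamiya, \emph{Tropical singular intersection homology}, arXiv:2603.26021.

\bibitem[Kar]{Kar} K.~Karu, \emph{Hard Lefschetz theorem for nonrational polytopes}, Invent. Math. 157 (2004), 419--447.

\bibitem[KS]{KS} M.~Kashiwara, P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[KV]{KV} H.~Kim, S.~Venkatesh, \emph{Local cohomology and singular cohomology of toric varieties via mixed Hodge modules}, arXiv:2505.10417.

\bibitem[Ru]{Ru} H.~Ruddat, \emph{A homology theory for tropical cycles on integral affine manifolds and a perfect pairing}, Geom. Topol. 25 (2021). Numbering follows arXiv:2002.12290.

\bibitem[RS]{RS} H.~Ruddat, B.~Siebert, \emph{Period integrals from wall structures via tropical cycles, canonical coordinates in mirror symmetry and analyticity of toric degenerations}, Publ. Math. IH\'ES 132 (2020), 1--82.

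\bibitem[St]{St} R.~Stanley, \emph{Generalized $h$-vectors, intersection cohomology of toric varieties, and related results}, Adv. Stud. Pure Math. 11 (1987), 187--213.

\bibitem[Ya]{Ya} Y.~Yamamoto, \emph{Tropical contractions to integral affine manifolds with singularities}, arXiv:2105.10141.

\end{thebibliography}

\end{document}
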